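# Higher congruences in the local Jacquet–Langlands correspondence, and transfer of congruences for reductive $p$-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez and Sécherre proved that the local Jacquet–Langlands correspondence preserves congruences modulo the maximal ideal of $\overline{\mathbf Z}_\ell$. We prove that it preserves congruences modulo every ideal, and we compute the exact congruence ideal of two discrete series. We also prove a character criterion for congruence on any connected reductive $p$-adic group. It shows that transfer to inner forms and endoscopic transfer respect reduction modulo $\ell$, with a converse for inner forms in the cuspidal case.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $\ell\ne p$ be a prime. Put $\mathcal O=\overline{\mathbf Z}_\ell$, with maximal ideal $\mathfrak m$, and $U=1+\mathfrak m$. Representations are smooth and, unless stated otherwise, have coefficients in $\overline{\mathbf Q}_\ell$. We identify this field with $\mathbf C$ when needed.

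A representation $\pi$ of finite length is *integral* if it has a stable $\mathcal O$-lattice. It then has a semisimplified reduction $r_\ell(\pi)$ [Vi]. Two integral representations are *congruent* if their reductions agree. A *discrete series* is an irreducible, essentially square-integrable representation.

### 1.1. Known results

Extending work of Dat [Da1], Mínguez and Sécherre proved the following.

**Theorem** ([MS, Théorème 1.1]). *Two integral discrete series of an inner form of $\mathrm{GL}_n(F)$ are congruent if and only if their Jacquet–Langlands transfers are congruent.*

They also proved that the transfer of virtual representations from $\mathrm{GL}_n(F)$ to its inner forms is compatible with $r_\ell$ [MS, Théorème 1.16].

The strongest related results known to me are these.

- Dat [Da2] matches deformations, and so treats higher congruences, when the two groups are $\mathrm{GL}_n(F)$ and the unit group of a division algebra, and the reduction on $\mathrm{GL}_n(F)$ is supercuspidal.
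- Sécherre–Stevens [SS] and Dotto [Do] describe the correspondence in terms of types, up to an unramified twist.
- For transfer from quasi-split classical groups to general linear groups, Mínguez–Sécherre [MS2] and Girsch–Kurinczuk [GK] control the supercuspidal support and the generic constituent of the reduction.
- For general groups, Vignéras and Dat [Da1] define Brauer characters on certain regular elements that are compact modulo the centre. X. He [He] describes the kernel of the mod $\ell$ trace map on the cocentre.

### 1.2. New results

For a reductive group $G$ over $F$, let $\mathcal H(G)$ be the algebra of compactly supported, locally constant, $\mathcal O$-valued measures. For integral $\pi_1,\pi_2$, define the *congruence ideal* $\mathfrak c(\pi_1,\pi_2)\subset\mathcal O$ to be the ideal generated by the coefficients of all the polynomials
$$\det(1-T\pi_1(f))-\det(1-T\pi_2(f)),\qquad f\in\mathcal H(G).$$
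We say that $\pi_1,\pi_2$ are *congruent modulo an ideal $I$* if $\mathfrak c(\pi_1,\pi_2)\subset I$. By the Brauer–Nesbitt theorem, congruence modulo $\mathfrak m$ is congruence in the sense above.

**Theorem A.** *Let $G,G'$ be inner forms of $\mathrm{GL}_n(F)$. Let $\pi_1,\pi_2$ be integral discrete series of $G$, with Jacquet–Langlands transfers $\pi_1',\pi_2'$ to $G'$. Then*
$$\mathfrak c(\pi_1,\pi_2)=\mathfrak c(\pi_1',\pi_2').$$
*Thus, for every ideal $I\subset\mathcal O$, the pair $\pi_1,\pi_2$ is congruent modulo $I$ if and only if the pair $\pi_1',\pi_2'$ is.*

There is no restriction on $F$, on $\ell\ne p$, or on the reductions. The case $I=\mathfrak m$ is the theorem of Mínguez and Sécherre, which we use in the proof. Formula (3.3) below gives the ideal explicitly.

Theorem A would be false with traces in place of characteristic polynomials. Take $\ell=2$ and a two-dimensional irreducible representation of the unit group of a quaternion division algebra whose image is a $2$-group. This representation and its twist by a cubic unramified character have all traces in $\mathfrak m$. Their transfers to $\mathrm{GL}_2(F)$ have distinct irreducible reductions, hence incongruent traces.

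For the other results, $F$ has characteristic $0$ and $G$ is the group of $F$-points of any connected reductive group. Let $R^{\rm int}(G)$ be the free abelian group on its integral irreducible representations. Write $\Theta_X$ for the Harish-Chandra character of $X\in R^{\rm int}(G)$. Call $\gamma\in G$ *power-regular* if $\gamma^j$ is strongly regular semisimple for all $j\ge1$. Put $n_k=\ell^{k!}$.

**Theorem B.** *For $X\in R^{\rm int}(G)$ and power-regular $\gamma$, the $\ell$-adic limit*
$$\widetilde\Theta_X(\gamma)=\lim_{k\to\infty}\Theta_X(\gamma^{n_k})$$
*exists. Moreover:*

1. *$r_\ell(X)=0$ if and only if $\widetilde\Theta_X=0$.*
2. *If $X$ is a combination of cuspidal representations and $\widetilde\Theta_X$ vanishes on the elliptic power-regular elements, then $r_\ell(X)=0$.*

**Theorem C.** *Let $X\in R^{\rm int}(G)$.*

1. *Let $G^*$ be the quasi-split inner form of $G$, and let $Y\in R^{\rm int}(G^*)$. Suppose that $\Theta_X(\gamma)=\epsilon\,\Theta_Y(\gamma^*)$, with a fixed sign $\epsilon$, for all stably conjugate strongly regular $\gamma,\gamma^*$. Then $r_\ell(Y)=0$ implies $r_\ell(X)=0$. If $Y$ is a combination of cuspidal representations, the converse also holds.*
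2. *Let $H_1$ be a $z$-extension of an endoscopic group of $G$, with transfer factors whose values are $\ell$-adically bounded (for instance, roots of unity). If $X$ is the endoscopic transfer of a stable $Y\in R^{\rm int}(H_1)$, then $r_\ell(Y)=0$ implies $r_\ell(X)=0$.*

In characteristic $0$, this extends the compatibility in [MS, Théorème 1.16] from $\mathrm{GL}_n$ to all reductive groups and to endoscopy. Applied to the difference of the stable characters of two cuspidal $L$-packets of $G^*$, part 1 gives the analogue of [MS, Théorème 1.1] for any $G$, wherever the packets and their character identities are available. I do not prove the converse for non-cuspidal packets of general groups.

## 2. Preliminaries

Here $G$ is any connected reductive group over $F$. For a compact pro-$p$ subgroup $K$, let $e_K$ be its Haar measure of mass $1$. Clearly
$$\mathfrak c(\pi_1,\pi_3)\subset\mathfrak c(\pi_1,\pi_2)+\mathfrak c(\pi_2,\pi_3).$$

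We will use the following *interpolation* remark. Since $\mathcal O/\mathfrak m$ is infinite, a polynomial over $\mathcal O$ whose values at all $\mathcal O$-points lie in an ideal $I$ has all its coefficients in $I$.

A *basic coefficient* is a function $\lambda(\pi)$ given by the coefficient of a fixed monomial in
$$\det\Big(1-\sum_iT_i\,\pi(e_Kg_ie_K)\Big),$$
for fixed $g_1,\dots,g_s\in G$ and a fixed open pro-$p$ subgroup $K$. Every element of $\mathcal H(G)$ is an $\mathcal O$-combination of elements $e_Kg_ie_K$ for some $K$. By interpolation, $\mathfrak c(\pi_1,\pi_2)$ is therefore generated by the differences $\lambda(\pi_1)-\lambda(\pi_2)$.

For a parabolic subgroup $P=MN$ with opposite $M\bar N$, let $\pi_N$ be the unnormalised Jacquet module. By [DHKM, §1], second adjointness holds over every $\mathbf Z[1/p]$-algebra, and Jacquet functors preserve admissibility over noetherian ones. Hence $\pi_N$ is integral when $\pi$ is, and $r_\ell(\pi_N)=r_\ell(\pi)_N$ in the Grothendieck group.

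The next lemma is due to Jacquet and Casselman; see [Ca] and [Vi].

**Lemma 2.1.** *Let $\pi$ be admissible over a field of characteristic $\ne p$, and let $K=K_NK_MK_{\bar N}$ be an open pro-$p$ subgroup with Iwahori decomposition.*

- *The projection $\pi^K\to\pi_N^{K_M}$ is onto.*
- *If $m\in M$ and $m^{-1}K_{\bar N}m\subset K_{\bar N}$, the projection intertwines $e_Kme_K$ with $e_{K_M}me_{K_M}$.*
- *There is a compact subgroup $N_1\subset N$ such that, if also $mN_1m^{-1}\subset K_N$, then $e_Kme_K$ kills the kernel of the projection.*

*Proof.* Surjectivity is Jacquet's lemma. For $v\in\pi^K$ and $m$ as stated,
$$e_Kmv=e_{K_M}e_{K_N}mv=e_{K_M}\,m\,e_{m^{-1}K_Nm}v.$$
This gives the second assertion. For the third, choose $N_1$ such that $e_{N_1}$ kills the finite-dimensional kernel. ∎

**Lemma 2.2.** *If $\pi_1,\pi_2$ are integral and their Jacquet modules have central characters $\omega_1,\omega_2$, then $\mathfrak c(\pi_{1,N},\pi_{2,N})\subset\mathfrak c(\pi_1,\pi_2)$.*

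*Proof.* Write $f\in\mathcal H(M)$ as $\sum_s c_s\,e_{K_M}m_se_{K_M}$, with $c_s\in\mathcal O$ and $K$ as above. Choose a central $a\in M$ that contracts $N$ and expands $\bar N$. Put $f_j=\sum_s c_s\,e_Km_sa^je_K$. For large $j$, Lemma 2.1 gives
$$\det(1-T\pi_i(f_j))=\det\big(1-T\omega_i(a)^j\pi_{i,N}(f)\big).$$
Let $I$ be a nonzero ideal containing $\mathfrak c(\pi_1,\pi_2)$. The units $\omega_i(a)$ have finite order modulo $I$. Taking $j$ large and divisible by both orders shows that $\mathfrak c(\pi_{1,N},\pi_{2,N})\subset I$. Now intersect over all such $I$. ∎

## 3. Proof of Theorem A

Let $D$ be a central division algebra over $F$ of reduced degree $d$. Put $G_h=\mathrm{GL}_h(D)$ and $G=G_m$. Let $v=\mathrm{val}_F\circ\mathrm{Nrd}$ and $\chi_z(g)=z^{v(g)}$. For irreducible $\pi$, the $z$ with $\pi\chi_z\simeq\pi$ form a cyclic group, whose order we denote by $t(\pi)$.

Let $L_0=\mathbf Q_\ell^{\rm ur}$ and $\Gamma=\mathrm{Gal}(\overline{\mathbf Q}_\ell/L_0)$. Each basic coefficient $\lambda$ has a *weight* $j\in\mathbf Z$ such that
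$$\lambda(\pi\chi_z)=z^j\lambda(\pi),\qquad \lambda(\sigma\pi)=\sigma(\lambda(\pi))\quad(\sigma\in\Gamma).\tag{3.1}$$
So $\Gamma$, and $U$ by twisting, act on each congruence class of integral discrete series.

Fix such a class $\mathcal C$. We will express $\mathfrak c$ on $\mathcal C$ purely in terms of these two actions. Upper bounds will come from (3.1), and lower bounds from explicit Hecke operators.

### 3.1. Discrete series and types

Every discrete series of $G$ is a generalised Steinberg representation $\mathrm{St}(\rho,r)$, for a unique $r$ and a unique cuspidal representation $\rho$ of $G_h$, with $hr=m$. Its nonzero standard Jacquet modules are indexed by the compositions $\alpha=(\alpha_1,\dots,\alpha_s)$ of $r$. They have the form
$$\mathrm{St}(\rho_1,\alpha_1)\otimes\dots\otimes\mathrm{St}(\rho_s,\alpha_s),$$
where the $\rho_i$ are twists of $\rho$ by half-integral powers of $|\mathrm{Nrd}|$. The exponents depend only on $\alpha$ and on the inertial class of $\rho$.

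Let $\rho(\pi)$ be the first factor for $\alpha=(1,\dots,1)$. The map $\pi\mapsto(r,\rho(\pi))$ is injective, and it commutes with twisting and with $\Gamma$.

Jacquet modules commute with $r_\ell$, so $r$ and $h$ are constant on $\mathcal C$. So is $r_\ell(\rho_1)\otimes\dots\otimes r_\ell(\rho_r)$. The factors of this product all have the same length, so the product determines its first factor. Thus the $\rho(\pi)$ for $\pi\in\mathcal C$ are congruent.

Choose a maximal simple type in one of them. We recall what it provides from [MS, §§3.1, 8.4, 8.5]. There are a finite extension $E/F$ with residue field $\mathbf e$ of order $q_E$, a central division $E$-algebra $D'$ of reduced degree $d'$ with residue field $\mathbf d$, and an integer $m'$. For each $k\ge1$ there are:

- a compact open subgroup $J_k\subset G_{hk}$ and a normal pro-$p$ subgroup $J_k^1$, with $J_k/J_k^1=\mathrm{GL}_{m'k}(\mathbf d)$;
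- a $\beta$-extension $\kappa_k$, which is a representation of $J_k$ irreducible on $J_k^1$;
- an element $\varpi_k$, namely a uniformiser of $D'$ viewed as a scalar matrix in $\mathrm{GL}_{m'k}(D')\subset G_{hk}$.

The element $\varpi_k$ normalises $(J_k,\kappa_k)$ and acts on $J_k/J^1_k$ by a generator of $\mathrm{Gal}(\mathbf d/\mathbf e)$. It satisfies $v(\varpi_k)=khd/(e(E/F)d')$.

The functors $\Phi_k=\mathrm{Hom}_{J_k^1}(\kappa_k,-)$ take values in representations of $\mathrm{GL}_{m'k}(\mathbf d)$ and are insensitive to unramified twists. They have the following properties.

**(T1)** If $\rho$ is irreducible cuspidal and $\Phi_1(\rho)\neq0$, then $\Phi_1(\rho)=\tau_1\oplus\dots\oplus\tau_b$ is the sum over one $\mathrm{Gal}(\mathbf d/\mathbf e)$-orbit of cuspidal representations. This orbit determines $\rho$ up to unramified twist, and $t(\rho)=b\,v(\varpi_1)$. (The last formula is [MS, (3.1.3)] combined with $b\,s(\rho)=d'$.)

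**(T2)** The $\Phi_k$ form a morphism of bialgebras for parabolic induction and restriction. For $\rho$ as in (T1), the Speh representation $Z(\rho,k)$ has image
$$\sum_{k_1+\dots+k_b=k}z(\tau_1,k_1)\times\dots\times z(\tau_b,k_b).$$
Here $z(\tau,k)\subset\tau^{\times k}$ corresponds to the trivial character of the Hecke algebra [MS, Proposition 8.8].

A morphism of connected graded bialgebras commutes with the antipodes. Here the antipodes are, up to sign, the Zelevinsky and Alvis–Curtis dualities. Hence
$$\Phi_k(\mathrm{St}(\rho,k))=\sum_{k_1+\dots+k_b=k}\mathrm{st}(\tau_1,k_1)\times\dots\times\mathrm{st}(\tau_b,k_b),\tag{3.2}$$
where $\mathrm{st}(\tau,k)$ is the generic constituent of $\tau^{\times k}$.

**Normalisation of $\kappa_1$.** The prime-to-$p$ part of $\det\kappa_1$ is fixed by $\varpi_1$, so it factors through $N_{\mathbf d/\mathbf e}\circ\det$. Twists by such characters are again $\beta$-extensions [Sé], and $\dim\kappa_1$ is a power of $p$. We may therefore choose $\kappa_1$, before defining the other $\kappa_k$, with determinant of $p$-power order.

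Then $\Gamma$ fixes $\kappa_1$. Indeed, $\Gamma$ fixes all irreducible representations of pro-$p$ groups. So $\sigma\kappa_1\simeq\kappa_1\otimes\chi$ for a character $\chi$ of $J_1/J_1^1$ that is trivial on a Sylow $p$-subgroup. Taking determinants shows that $\chi$ has $p$-power order, so $\chi=1$.

**Idempotents.** Let $\psi$ be a nondegenerate, $\mathrm{Gal}(\mathbf d/\mathbf e)$-invariant character of the upper unitriangular subgroup of $\mathrm{GL}_{m'k}(\mathbf d)$. The preimage $V_k\subset J_k$ of this subgroup is pro-$p$. Let $e_k\in\mathcal H(G_{hk})$ be the idempotent of the irreducible representation $\kappa_k|_{V_k}\otimes\psi$. It is fixed by $\Gamma$ and commutes with $\varpi_k$. Its image on a representation $\pi$ is $\kappa_k\otimes\Phi_k(\pi)^\psi$. By (3.2),
$$\dim e_k\mathrm{St}(\rho,k)=\dim\kappa_k\cdot\binom{b+k-1}{k}.$$
Ranks of idempotents are invariant under congruence. Hence $\Phi_1(\rho(\pi))\ne0$ for all $\pi\in\mathcal C$, and both $b$ and $t=t(\pi)$ are constant on $\mathcal C$.

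**Labels.** After the usual choices, the semisimple class attached to an irreducible representation of $\mathrm{GL}_N(\mathbf d)$ is a multiset of $N$ roots of unity in $\mathcal O$. We call it the *label*. Labels add under parabolic induction. The cuspidal representation with Green parameter $\theta$ has label $\{\theta(g)^{|\mathbf d|^i}:0\le i<N\}$, where $g$ is a fixed generator of the multiplicative group of the degree $N$ extension of $\mathbf d$.

We use the following case of the main theorem of Li–Shotton [LiS], which for $\mathrm{GL}_N$ goes back to Helm and Moss.

**(GG)** Let $e_\psi$ be the idempotent of $\psi$. For every symmetric polynomial $\varphi\in\mathcal O[X_1,\dots,X_N]$, there is an element of $e_\psi\mathcal O[\mathrm{GL}_N(\mathbf d)]e_\psi$ that acts on the Whittaker line of each generic irreducible representation by the value of $\varphi$ at its label.

### 3.2. Two invariants

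For $\pi\in\mathcal C$, let $\mathbf x(\pi)$ be the union of the labels of the constituents $\tau_1,\dots,\tau_b$ of $\Phi_1(\rho(\pi))$. It is a single orbit of $x\mapsto x^{q_E}$, without repetitions. By the normalisation of $\kappa_1$, we have $\mathbf x(\sigma\pi)=\sigma\mathbf x(\pi)$.

By (T1), $\mathbf x(\pi)$ determines $\pi$ up to unramified twist. By [MS, Lemme 8.12], an unramified twist of a cuspidal representation that is congruent to it is a twist by some $\chi_z$ with $z\in U$. Hence **$\mathbf x$ is a $\Gamma$-equivariant injection on $\mathcal C/U$.**

Call a map $u:\mathcal C\to U$ a *coordinate* if
$$u(\sigma\pi)=\sigma(u(\pi)),\qquad u(\pi\chi_z)=z^tu(\pi)\qquad(\sigma\in\Gamma,\ z\in U).$$
Coordinates exist. Project $\det(\varpi_1\mid e_1\rho(\pi))\in\mathcal O^\times$ to $U$ along the roots of unity of order prime to $\ell$, and take the unique $(\dim\kappa_1)$-th root in $U$. This is $\Gamma$-equivariant, and the twisting rule follows from $t=b\,v(\varpi_1)$.

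### 3.3. Lower bounds

Multiplicities divisible by $\ell$ can hide information in a characteristic polynomial. The next lemma selects a Jacquet module on which this does not happen.

**Lemma 3.1.** *For some composition $\alpha=(\alpha_1,\dots,\alpha_s)$ of $r$, the integer*
$$N_\alpha=\frac{\alpha_1}{b}\prod_{i=1}^s\binom{b+\alpha_i-1}{\alpha_i}$$
*is prime to $\ell$.*

*Proof.* We have $\frac kb\binom{b+k-1}{k}=\binom{b+k-1}{b}$, so $N_\alpha$ is an integer. Put $S=(1-T)^{-b}-1$. Summing over all nonempty compositions gives
$$\sum_\alpha(-1)^{s-1}N_\alpha T^{|\alpha|}=\frac{T}{(1-T)^{b+1}}\sum_{i\ge0}(-S)^i=\frac T{1-T}.$$
So the signed sum of the $N_\alpha$ with $|\alpha|=r$ equals $1$. ∎

**Proposition 3.2.** *Let $\pi,\pi_1,\pi_2\in\mathcal C$, and put $P_\pi(T)=\prod_{x\in\mathbf x(\pi)}(1-xT)$.*

1. *$P_{\pi_1}\equiv P_{\pi_2}$ modulo $\mathfrak c(\pi_1,\pi_2)$.*
2. *$z^t-1\in\mathfrak c(\pi,\pi\chi_z)$ for every $z\in U$.*

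*Proof.* Choose $\alpha$ by Lemma 3.1, and let $\pi_N$ be the corresponding Jacquet module. Put
$$k=\alpha_1,\qquad e'=e_{\alpha_2}\otimes\dots\otimes e_{\alpha_s},\qquad e=e_k\otimes e',\qquad A=N_\alpha\prod_i\dim\kappa_{\alpha_i}.$$
Then $A$ is prime to $\ell$, and $\dim e\pi_N=Ab/k$ for every $\pi\in\mathcal C$.

If $f=efe$ lies in the Hecke algebra of the Levi subgroup, then $\det(f\mid e\pi_N)$ is, up to sign, the coefficient of $T^{Ab/k}$ in $\det(1-T\pi_N(f))$. By Lemma 2.2, its values at $\pi_1$ and $\pi_2$ are congruent modulo $I=\mathfrak c(\pi_1,\pi_2)$.

(1) To a coset $jJ_k^1$ in $J_k$, attach the measure on that coset given by
$$\dim\kappa_k\cdot\mathrm{tr}\,\kappa_k(g^{-1})\,dg,\qquad\mathrm{vol}(J_k^1)=1.$$
It lies in $\mathcal H(G_{hk})$. By Schur orthogonality on $J_k^1$, it acts on $\kappa_k\otimes\Phi_k(-)$ as $1\otimes j$, and it kills the other $J_k^1$-isotypic components.

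Let $a\in\mathcal O$. Apply this construction linearly to the element given by (GG) for $\varphi=\prod_i(1-aX_i)$. We obtain an element of $\mathcal H(G_{hk})$, which we multiply on both sides by $e_k$ and call $f_a$.

In (3.2), the summand indexed by $(k_1,\dots,k_b)$ contributes one Whittaker line. Its label contains the label of $\tau_j$ exactly $k_j$ times. For each $j$, the sum of $k_j$ over all summands is $\frac kb\binom{b+k-1}{k}$. Therefore
$$\det(f_a\otimes e'\mid e\pi_N)=P_\pi(a)^A.$$
By interpolation, $P_{\pi_1}^A\equiv P_{\pi_2}^A$ modulo $I$. Since $A\in\mathcal O^\times$, raising to the power $A$ is injective on $1+T(\mathcal O/I)[[T]]$. This proves (1).

(2) Take $f=\varpi_ke_k\otimes e'$. Its determinant on $e\pi_N$ is a unit, because $\varpi_k$ commutes with $e_k$ and acts invertibly on a stable lattice. Twisting $\pi$ by $\chi_z$ multiplies this determinant by
$$z^{v(\varpi_k)Ab/k}=z^{tA}.$$
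So $z^{tA}-1\in\mathfrak c(\pi,\pi\chi_z)$. Finally, $1+z^t+\dots+z^{t(A-1)}$ is congruent to $A$ modulo $\mathfrak m$, so it is a unit. ∎

### 3.4. An ideal defined by the Galois action

For $\xi\in\mathcal C/U$, let $L_\xi$ be the fixed field of its stabiliser in $\Gamma$. Define an ideal $\mathfrak d(\xi_1,\xi_2)\subset\mathcal O$ as follows.

- If $\xi_2=\sigma\xi_1$ for some $\sigma\in\Gamma$, it is generated by the elements $\sigma(a)-a$ with $a\in\mathcal O\cap L_{\xi_1}$. This does not depend on the choice of $\sigma$.
- Otherwise, it is generated by $\mathfrak m\cap L_{\xi_1}L_{\xi_2}$.

This definition uses only the $\Gamma$-set $\mathcal C/U$.

**Lemma 3.3.** *Let $\pi_i\in\xi_i$ and $x_2\in\mathbf x(\pi_2)$. Put $R=\prod_{x\in\mathbf x(\pi_1)}(x_2-x)$. Then*
$$\mathfrak d(\xi_1,\xi_2)=R\,\mathcal O\subset\mathfrak c(\pi_1,\pi_2).$$

*Proof.* Both orbits have $bm'$ elements. By Proposition 3.2(1), the two polynomials $\prod_{x\in\mathbf x(\pi_i)}(T-x)$ are congruent modulo $\mathfrak c(\pi_1,\pi_2)$. Evaluating at $x_2$ gives $R\in\mathfrak c(\pi_1,\pi_2)\subset\mathfrak m$.

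So some $x_1\in\mathbf x(\pi_1)$ is congruent to $x_2$. Write $x_i=y\zeta_i$, with $y$ of order prime to $\ell$ and $\zeta_i$ of $\ell$-power order. Let $Q=q_E^c$, where $c\ge1$ is minimal with $y^Q=y$.

The elements of $\mathbf x(\pi_i)$ congruent to $y$ are the $y\zeta_i^{Q^j}$. Their number $w$ is the multiplicity of $y$ as a root modulo $\mathfrak m$, so it is the same for $i=1,2$. Thus $R$ is a unit multiple of
$$\prod_{j=0}^{w-1}\big(\zeta_2-\zeta_1^{Q^j}\big).$$

Let $\phi$ be the automorphism $\zeta\mapsto\zeta^Q$ of $L_0(\mu_{\ell^\infty})$ over $L_0$. Since $\mathbf x$ is an equivariant injection, $L_{\xi_i}=L_0(\zeta_i)^\phi$. The extension $L_0(\zeta_i)/L_{\xi_i}$ is totally ramified of degree $w$. Also, $\xi_1$ and $\xi_2$ are $\Gamma$-conjugate exactly when $\zeta_1$ and $\zeta_2$ have the same order.

Suppose first that the orders agree, and choose $\sigma$ with $\sigma\zeta_1=\zeta_2$. The element $\zeta_1$ generates the ring of integers of $L_0(\zeta_1)$. Tate's lemma [Se, IV §1, Proposition 3] then says that $\prod_j(\sigma\zeta_1-\phi^j\zeta_1)$ generates the same ideal as the elements $\sigma(a)-a$, for $a$ integral in the fixed field of $\phi$. This is the claim.

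Suppose now that the orders differ. Let $\zeta$ be whichever of $\zeta_1,\zeta_2$ has the larger order. Each of the $w$ factors above is a uniformiser of $L_0(\zeta)$, and $L_{\xi_1}L_{\xi_2}=L_0(\zeta)^\phi$. So $R$ has the valuation of a uniformiser of $L_{\xi_1}L_{\xi_2}$. ∎

### 3.5. The congruence ideal

**Theorem 3.4.** *For any coordinate $u$ on $\mathcal C$ and any $\pi_i\in\xi_i$,*
$$\mathfrak c(\pi_1,\pi_2)=\mathfrak d(\xi_1,\xi_2)+\big(u(\pi_1)-u(\pi_2)\big).$$
*Explicitly, for any $x_2\in\mathbf x(\pi_2)$,*
$$\mathfrak c(\pi_1,\pi_2)=\Big(\prod_{x\in\mathbf x(\pi_1)}(x_2-x),\ \ u(\pi_1)-u(\pi_2)\Big).\tag{3.3}$$

*Proof.* Write $u_i=u(\pi_i)$ and $\mathfrak d=\mathfrak d(\xi_1,\xi_2)$.

*Upper bound.* The group $U$ is divisible, and $z^t=1$ implies $\pi\chi_z\simeq\pi$. So each $\xi$ contains a unique $\pi_\xi$ with $u(\pi_\xi)=1$. By uniqueness, $\sigma\pi_\xi=\pi_{\sigma\xi}$.

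Let $\lambda$ be a basic coefficient of weight $j$. By (3.1), $\lambda$ vanishes on $\mathcal C$ unless $t\mid j$. If $t\mid j$, then
$$\lambda(\pi_i)=u_i^{j/t}\lambda(\pi_{\xi_i}),\qquad\lambda(\pi_{\xi_i})\in\mathcal O\cap L_{\xi_i}.$$
If $\xi_2=\sigma\xi_1$, then $\lambda(\pi_{\xi_2})=\sigma\lambda(\pi_{\xi_1})$. Otherwise $\lambda(\pi_{\xi_2})-\lambda(\pi_{\xi_1})$ lies in $\mathfrak m\cap L_{\xi_1}L_{\xi_2}$, because the two representations are congruent. In both cases this difference lies in $\mathfrak d$. Hence $\mathfrak c(\pi_1,\pi_2)\subset\mathfrak d+(u_1-u_2)$.

*Lower bound.* Lemma 3.3 gives $\mathfrak d\subset\mathfrak c(\pi_1,\pi_2)$. Choose $z\in U$ with $z^t=u_1/u_2$, and put $\pi_3=\pi_2\chi_z$. The upper bound gives $\mathfrak c(\pi_1,\pi_3)\subset\mathfrak d$. By the triangle inequality, $\mathfrak c(\pi_2,\pi_3)\subset\mathfrak c(\pi_1,\pi_2)$. By Proposition 3.2(2), the left side contains $u_1/u_2-1$. ∎

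*Proof of Theorem A.* If $\pi_1,\pi_2$ are not congruent, neither are their transfers [MS, Théorème 1.1], and both ideals equal $\mathcal O$.

Otherwise, by the same theorem, the correspondence restricts to a bijection $\mathcal C\to\mathcal C'$ between the two congruence classes. The character identity defining the correspondence shows that this bijection commutes with twisting and with $\Gamma$; see [MS, Remarque 10.1]. It therefore preserves $t$ and $\mathfrak d$, and it carries a coordinate on $\mathcal C$ to a coordinate on $\mathcal C'$. Apply Theorem 3.4 on both sides. ∎

## 4. Proof of Theorem B

From now on $F$ has characteristic $0$ and $G$ is any connected reductive group.

Power-regular elements are dense in $G$. Indeed, let $T$ be a maximal torus, split by a finite extension $F'$. An element $\gamma\in T$ can fail to be power-regular only if some root value $\alpha(\gamma)$ is torsion, or some $w(\gamma)\gamma^{-1}$ with $w\ne1$ in the absolute Weyl group is torsion. As $F'$ has finitely many roots of unity, these conditions define a proper Zariski closed subset of $T$.

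We use two elementary limits. If $g$ lies in a profinite group, then $g^{n_k}$ tends to the prime-to-$\ell$ part $g'$ of $g$. If $a\in\mathcal O^\times$, then $a^{n_k}$ tends to the Teichmüller lift of $a\bmod\mathfrak m$.

### 4.1. Elements compact modulo the centre

A *compact pair* $(g,K)$ consists of an element $g$ that is compact modulo the centre and an open pro-$p$ subgroup $K$ normalised by $g$. Any such $g$ normalises arbitrarily small $K$.

For a virtual $\overline{\mathbf F}_\ell$-representation $Y$ of finite length, let $\mathrm{Br}_Y(g,K)$ be the sum, with multiplicities, of the Teichmüller lifts of the eigenvalues of $g$ on $Y^K$. For $X\in R^{\rm int}(G)$,
$$\mathrm{Br}_{r_\ell X}(g,K)=\lim_k\mathrm{tr}(g^{n_k}\mid X^K).\tag{4.1}$$

Let $\Lambda$ be a discrete, torsion-free, cocompact subgroup of the centre of $G$, and put $\bar G=G/\Lambda$. Let $G^0$ be the subgroup generated by the compact subgroups of $G$. Then $\Lambda$ embeds in $G/G^0$ with finite index.

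**Lemma 4.1.** *Let $X\in R^{\rm int}(G)$.*

1. *If $\gamma$ is power-regular and compact modulo the centre, then $\widetilde\Theta_X(\gamma)$ exists. It equals $\mathrm{Br}_{r_\ell X}(\gamma,K)$ for every sufficiently small $K$ normalised by $\gamma$.*
2. *If $\widetilde\Theta_X(\gamma)=0$ for all such $\gamma$, then $\mathrm{Br}_{r_\ell X}$ vanishes on all compact pairs.*

*Proof.* (1) In $\bar G$, the sequence $\gamma^{n_k}$ tends to $\gamma'$. The $\ell$-part of $\gamma$ in $\bar G$ has finite order, so $\gamma$ and $\gamma'$ have a common positive power. Hence $\gamma'$ is regular semisimple.

Take $K$ so small that the characters of the irreducible representations occurring in $X$ are constant on the $K$-coset of a lift of $\gamma'$. Each of them has a central character, so $\Theta_X(\gamma^{n_k})=\mathrm{tr}(\gamma^{n_k}\mid X^K)$ for large $k$. Now apply (4.1).

(2) Shrink $\Lambda$ so that the central character of each irreducible representation in $X$ maps $\Lambda$ into $U$. Since $U$ is divisible, each of these representations has a twist by a $U$-valued unramified character that is trivial on $\Lambda$. Making these twists changes neither $r_\ell X$ nor, by (1), the values of $\widetilde\Theta_X$ under consideration. So we may assume that $X$ is a virtual representation of $\bar G$.

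Then, for power-regular $h\in\bar G$ that is compact of pro-order prime to $\ell$, we have $h^{n_k}\to h$, and so
$$\Theta_X(h)=\widetilde\Theta_X(h).\tag{4.2}$$

Let $(g,K)$ be a compact pair, and let $g'$ be the prime-to-$\ell$ part of $g$ in $\bar G$. Every element of $g'K$ has pro-order prime to $\ell$. By (4.2) and density, $\Theta_X$ vanishes on the regular elements of $g'K$.

By Harish-Chandra's theorem [HC], the trace distribution of $X$ is integration against the locally integrable function $\Theta_X$. Hence
$$\mathrm{Br}_{r_\ell X}(g,K)=\mathrm{tr}\,X(g'e_K)=0.\qquad∎$$

### 4.2. Arbitrary elements

Deligne [De] attaches to $g\in G$ a parabolic subgroup $P_g=MN$. Conjugation by $g$ contracts $N$ and expands $\bar N$, and $g\in M$ is compact modulo the centre of $M$. Positive powers of $g$ give the same $M$ and $N$. For regular semisimple $g$, Casselman's theorem [Ca] states that
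$$\Theta_X(g)=\Theta_{X_N}(g).\tag{4.3}$$

The reduction to Levi subgroups in the next lemma is closely related to He's description of the kernel of the trace map [He]. We give a direct proof.

**Lemma 4.2.** *Let $Y$ be a virtual $\overline{\mathbf F}_\ell$-representation of $G$ of finite length. Suppose that, for every parabolic subgroup $MN$, including $G$, the function $\mathrm{Br}_{Y_N}$ vanishes on all compact pairs of $M$. Then $Y=0$.*

*Proof.* Suppose $Y\ne0$. The hypothesis survives division of $Y$ by an integer, so we may assume that some multiplicity in $Y$ is prime to $\ell$. By linear independence of characters, the $\overline{\mathbf F}_\ell$-valued distribution $\mathrm{tr}\,Y$ is then nonzero. We show that it vanishes near every $g\in G$.

Let $P_g=MN$. Choose lattices in $\mathrm{Lie}\,N$, $\mathrm{Lie}\,M$ and $\mathrm{Lie}\,\bar N$ that are stable under $\mathrm{Ad}\,g$, $\mathrm{Ad}\,g^{\pm1}$ and $\mathrm{Ad}\,g^{-1}$ respectively. Multiply their sum by large powers of $p$ and exponentiate. This gives a neighbourhood basis $K_0\supset K_1\supset\cdots$ of pro-$p$ subgroups, normal in $K_0$, with Iwahori decompositions satisfying
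$$gK_{i,N}g^{-1}\subset K_{i,N},\qquad gK_{i,M}g^{-1}=K_{i,M},\qquad g^{-1}K_{i,\bar N}g\subset K_{i,\bar N}.$$

The same relations hold for every $m\in gK_{0,M}$ in place of $g$. They imply that $(e_{K_i}me_{K_i})^j=e_{K_i}m^je_{K_i}$. Since $m^j\in g^jK_{0,M}$, the element $m$ contracts $N$ and is compact modulo the centre of $M$.

By Lemma 2.1, $e_{K_i}me_{K_i}$ is nilpotent on the kernel of the projection to the Jacquet module, in any admissible representation. Therefore
$$\mathrm{tr}\,Y(me_{K_i})=\mathrm{tr}\big(m\mid Y_N^{K_{i,M}}\big)=0,$$
where the last equality is the hypothesis reduced modulo $\mathfrak m$.

Let $\Omega$ be the set of $K_0$-conjugates of elements of $gK_{0,M}$. As $K_i$ is normal in $K_0$, we get $\mathrm{tr}\,Y(he_{K_i})=0$ for all $h\in\Omega$ and all $i$.

The map $G\times M\to G$, $(x,m)\mapsto xmx^{-1}$, is a submersion at $(1,g)$, because $1-\mathrm{Ad}\,g$ is invertible on $\mathrm{Lie}\,N\oplus\mathrm{Lie}\,\bar N$. So $\Omega$ is a neighbourhood of $g$. Every test measure supported in its interior is a combination of the measures $he_{K_i}$ with $h\in\Omega$. Thus $\mathrm{tr}\,Y$ vanishes near $g$, which gives the contradiction. ∎

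*Proof of the existence of the limit and of Theorem B(1).* Let $\gamma$ be power-regular, with $P_\gamma=MN$. By (4.3) and Lemma 4.1(1) for $M$, the limit exists, and for small $K\subset M$,
$$\widetilde\Theta_X(\gamma)=\widetilde\Theta_{X_N}(\gamma)=\mathrm{Br}_{(r_\ell X)_N}(\gamma,K).$$
In particular, $r_\ell X=0$ implies $\widetilde\Theta_X=0$.

Conversely, suppose $\widetilde\Theta_X=0$. Let $MN$ be any parabolic subgroup. Let $\gamma\in M$ be power-regular in $M$ and compact modulo its centre. Choose a central $a\in M$ that contracts $N$ and expands $\bar N$.

Replace $a$ by a large, sufficiently divisible power. Then $a$ acts trivially on every irreducible representation occurring in $r_\ell(X_N)$, and the parabolic and Levi subgroups attached to $\gamma a$ are $MN$ and $M$.

The centraliser of a positive power of $\gamma a$ normalises both $MN$ and $M\bar N$, so it lies in $M$. Hence $\gamma a$ is power-regular in $G$. By Lemma 4.1(1) and (4.3),
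$$\widetilde\Theta_{X_N}(\gamma)=\widetilde\Theta_{X_N}(\gamma a)=\widetilde\Theta_X(\gamma a)=0.$$
Lemma 4.1(2) for each $M$, followed by Lemma 4.2, gives $r_\ell X=0$. ∎

### 4.3. The cuspidal case

The next proof adapts the prime-power argument used by Bass, Linnell and others for idempotents in group rings. A related statement over $\overline{\mathbf F}_\ell$ appears in [He].

**Lemma 4.3.** *Let $e$ be an idempotent matrix over $\mathcal H(\bar G)$. Let $\gamma\in\bar G$ be elliptic regular, of pro-order divisible by $\ell$. Then the orbital integral of the matrix trace $\mathrm{Tr}\,e$ at $\gamma$ is zero.*

*Proof.* Choose an open pro-$p$ subgroup $K$ under which $e$ is bi-invariant, and give it volume $1$. View $e$ as a matrix-valued function, and put $e(x,y)=e(x^{-1}y)$ for $x,y\in\bar G/K$. Idempotence means that $e(x,y)=\sum_ze(x,z)e(z,y)$.

Since $\gamma$ is elliptic regular, the map $x\mapsto x^{-1}\gamma x$ is proper on $\bar G$. The orbital integral is therefore a constant multiple of the finite sum
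$$S=\sum_{x\in\bar G/K}\mathrm{Tr}\,e(x,\gamma x)\in\mathcal O.$$

Let $n=\ell^j$. Expanding $e=e^n$ gives
$$S=\sum\mathrm{Tr}\big(e(x_0,x_1)\cdots e(x_{n-1},x_n)\big).$$
The sum is over the sequences $(x_i)_{i\in\mathbf Z}$ in $\bar G/K$ with $x_{i+n}=\gamma x_i$ and $e(x_i,x_{i+1})\ne0$ for all $i$. By properness there are finitely many such sequences. The shift $i\mapsto i+1$ permutes them and preserves the summand.

Suppose a shift orbit has size $c$. Then $\gamma^{c/\gcd(c,n)}$ fixes $x_0$, so it lies in a pro-$p$ group. Since $\ell$ divides the pro-order of $\gamma$, it divides $c/\gcd(c,n)$. Hence $\ell^{j+1}\mid c$.

So $S\in\ell^{j+1}\mathcal O$ for every $j$, and $S=0$. ∎

*Proof of Theorem B(2).* As in Lemma 4.1, we may assume that $X$ is a virtual representation of $\bar G$. The elliptic regular elements of pro-order prime to $\ell$ form an open set. By (4.2) and density, $\Theta_X$ vanishes on it.

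All proper Jacquet modules of $X$ are zero. By Lemma 4.2, it suffices to show that $\mathrm{tr}\,X(g'e_K)=0$ for every compact pair $(g,K)$. The cyclic group $\langle g'\rangle K/K$ has order prime to $\ell$, so $g'e_K$ is a linear combination of idempotents of $\mathcal H(\bar G)$. It therefore suffices to prove that $\mathrm{tr}\,X(e)=0$ for every idempotent $e\in\mathcal H(\bar G)$.

Write $i_P$ and $r_P$ for normalised parabolic induction and restriction. By the combinatorial lemma of [BDK], there are rational numbers $c_P$, indexed by the proper standard parabolic subgroups, such that
$$\mathcal A=1+\sum_Pc_P\,i_Pr_P$$
kills every properly induced representation in the Grothendieck group.

Put $\mathcal Q=\mathcal H(\bar G)e$. Frobenius reciprocity and second adjointness over $\mathcal O$ [DHKM, Corollary 1.3] give
$$\mathrm{Hom}(\mathcal Q,i_Pr_PV)=\mathrm{Hom}(i_{\bar P}r_P\mathcal Q,V)$$
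for every smooth $\mathcal O[\bar G]$-module $V$. The left side is exact in $V$ and commutes with direct sums. So $i_{\bar P}r_P\mathcal Q$ is finitely generated projective, and it is defined by an idempotent matrix $e_P$ over $\mathcal H(\bar G)$.

Put $f=e+\sum_Pc_P\mathrm{Tr}\,e_P$. For every representation $\pi$ of $\bar G$ of finite length,
$$\mathrm{tr}\,\pi(f)=\mathrm{tr}\,(\mathcal A\pi)(e).$$
Thus $\mathrm{tr}\,X(f)=\mathrm{tr}\,X(e)$, and $f$ has trace zero on all properly induced representations of $\bar G$.

We claim that the non-elliptic regular orbital integrals of $f$ vanish. Twisting by characters of the finite group $G/G^0\Lambda$ shows that the restriction of $f$ to each coset of $G^0\Lambda$ still has trace zero on properly induced representations. Lift such a restriction to a function on $G$ supported on one $G^0$-coset.

Every representation induced from an irreducible one has an unramified twist trivial on $\Lambda$. So the lift has trace zero on all properly induced representations of $G$. Its proper constant terms therefore have trace zero on all irreducible representations. By Kazhdan's density theorem [Ka], their regular orbital integrals vanish. Parabolic descent proves the claim.

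By the Weyl integration formula, $\mathrm{tr}\,X(f)$ is now an integral over elliptic regular classes of $\Theta_X(\gamma)$ times the orbital integral of $f$ at $\gamma$. The first factor vanishes if the pro-order of $\gamma$ is prime to $\ell$. Otherwise the second vanishes by Lemma 4.3. Hence $\mathrm{tr}\,X(e)=0$. ∎

## 5. Proof of Theorem C

(1) Every power-regular $\gamma\in G$ has a stable conjugate $\gamma^*\in G^*$ [Ko1]. The powers $\gamma^j$ and $(\gamma^*)^j$ are again stably conjugate, so
$$\widetilde\Theta_X(\gamma)=\epsilon\,\widetilde\Theta_Y(\gamma^*).$$
Theorem B(1), applied to both groups, gives the first assertion.

Every elliptic maximal torus of $G^*$ transfers to $G$ [Ko2, §10]. So if $r_\ell X=0$, then $\widetilde\Theta_Y$ vanishes on all elliptic power-regular elements. If $Y$ is a combination of cuspidal representations, Theorem B(2) gives $r_\ell Y=0$.

(2) Let $H$ be the endoscopic group, and let $\Delta$ be the transfer factor of [LaS] without its discriminant term. That $X$ is the transfer of $Y$ means that, for strongly regular $\gamma\in G$,
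$$|D_G(\gamma)|^{1/2}\,\Theta_X(\gamma)=\sum_\delta\Delta(\tilde\delta,\gamma)\,|D_H(\delta)|^{1/2}\,\Theta_Y(\tilde\delta).$$
Here $\delta$ runs over the stable classes in $H$ that match $\gamma$, and $\tilde\delta\in H_1$ is any lift of $\delta$.

These classes are the images of $\gamma$ under the finitely many classes of admissible isomorphisms from its centraliser to maximal tori of $H$. This indexing set depends only on the centraliser. So if $\gamma$ is power-regular and $\delta_1,\dots,\delta_s$ represent the classes matching $\gamma$, then $\delta_1^j,\dots,\delta_s^j$ represent the classes matching $\gamma^j$. In particular, the lifts $\tilde\delta_i$ are power-regular.

The discriminant factors are half-integral powers of $p$, hence units of $\mathcal O$. Therefore
$$\Theta_X(\gamma^{n_k})=\sum_{i=1}^sa_{i,k}\,\Theta_Y(\tilde\delta_i^{\,n_k}),$$
where the $a_{i,k}$ are $\ell$-adically bounded. If $r_\ell Y=0$, every term tends to $0$ by Theorem B(1) for $H_1$. Thus $\widetilde\Theta_X=0$, and Theorem B(1) for $G$ gives $r_\ell X=0$. ∎
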